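\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{introcor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cone}{\mathcal C}
\newcommand{\wF}{\widetilde F}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}

\title[A criterion for constant expansion foliations]{A criterion for foliations by spheres with constant expansion in non-maximal initial data sets}
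\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Metzger and Nerz foliated asymptotically flat initial data sets by spheres of constant expansion (CE), assuming that the mass is non-zero and that the second fundamental form $K$ is small in a pointwise or integral sense. We replace these assumptions by a necessary and sufficient condition. If $\tr K$ decays quadratically, then regular CE-foliations correspond one-to-one to non-degenerate timelike curves of zeros of an explicit vector field, which involves only $\tr K$ and the ADM energy-momentum. For all decay rates above $\frac12$, we show that the leaves of an arbitrary CE-foliation become round and that this field tends to zero along them. We deduce the optimal bound on $\tr K$ under which the large round CE-spheres form a foliation, and we find an explicit Regge-Teitelboim slice of the Schwarzschild spacetime which has no CE-foliation at all.
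\end{abstract}
\maketitle

\section*{Introduction}

Huisken-Yau showed that an asymptotically Schwarzschildean end of positive mass is foliated by spheres of constant mean curvature (CMC) \cite{HY}. Through work of Ye, Metzger, Huang, Nerz, and Eichmair-Koerber, this is now known for asymptotically flat ends with non-zero mass \cite{Ye,Me,Hu,N1,EK}. For an initial data set $(M,g,K)$, Metzger proposed to prescribe the expansion $H\pm\tr_\Sigma K$ instead of the mean curvature $H$. He obtained a foliation by spheres of constant expansion (CE) if $g$ is close to the Schwarzschild metric and $|x|^2|K|+|x|^3|\nabla K|$ is small \cite{Me}. Nerz extended this to $C^2_{1/2+\ve}$-asymptotically flat data with non-zero mass and $K=O_1(|x|^{-2})$ \cite[Thm~3.1]{N2}. In place of pointwise smallness, he requires five families of integrals of $K$ over large coordinate spheres to be small.

To our knowledge, Nerz's theorem is the most general published existence result for CE-foliations near infinity, compare the survey \cite{CM}. Later work treats small CE-spheres \cite{MP} or the different equation $H^2-(\tr_\Sigma K)^2=\mathrm{const}$ \cite{CS}. It is known that CE-spheres drift away from the origin at a linear rate. Metzger computed this drift for two special forms of $K$ and found that the ADM energy $E$ and linear momentum $P$ do not determine it \cite[Sec.~7]{Me}.

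We show that the only missing quantity is $\tr K$. To the coordinate ball $B_\sigma(z)$ we assign the vector
\[
 F(\sigma,z)=2(E+P\cdot\xi)\,\xi+(1-|\xi|^2)\,P+\frac1{2\pi\sigma^2}\int_{B_\sigma(z)}(x-z)\,\tr K\,dx,\qquad \xi=\frac z\sigma ,
\]
and call $F$ the \emph{balance field}. We state all results for $H+\tr_\Sigma K$. For the other sign, replace $K$ by $-K$. Our main result contains no smallness, symmetry, or maximality assumption, and no assumption on $E$ or $P$.

\begin{introcor}[Criterion for existence -- special case of Theorem~\ref{characterization}]
Let $(M,g,K)$ be $C^2_{1/2+\ve}$-asymptotically flat with $\partial\tr K=O(|x|^{-3})$. A regular CE-foliation exists if and only if there is a $C^1$-curve $z(\sigma)$, defined for large $\sigma$, with
\[
 F(\sigma,z(\sigma))=0,\qquad \limsup_{\sigma\to\infty}|z'(\sigma)|<1,\qquad
 \limsup_{\sigma\to\infty}\big\|\big(\sigma D_zF(\sigma,z(\sigma))\big)^{-1}\big\|<\infty .
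\]
\end{introcor}

Here, `regular' refers to two estimates which also hold for the foliation in \cite{N2}, see Definition~\ref{def:foliation}. Nerz's theorem is the case in which $z(\sigma)/\sigma$ is small, and two of his five conditions turn out to be unnecessary (Corollary~\ref{nerz}).

Both directions have a version without the decay assumption on $\tr K$. Theorem~\ref{existence} gives existence. Theorem~\ref{structure} concerns an \emph{arbitrary} CE-foliation: with no assumption on the shape, position, or stability of the leaves, they are asymptotic to spheres $\partial B_\sigma(z)$ with $F(\sigma,z)\to0$. This leads to uniqueness and non-existence statements in the class of all smooth CE-foliations.

\begin{introcor}[An explicit bound -- special case of Theorem~\ref{threshold}]
A $C^2_{1/2+\ve}$-asymptotically flat initial data set with
\[
 |P|+7\limsup_{|x|\to\infty}|x|^2\,|\tr K|<|E|
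\]
has exactly one CE-foliation near infinity.
\end{introcor}

Theorem~\ref{threshold} replaces this inequality by $\limsup|x|^2|\tr K|<\kappa_*(E,P)$, where $\kappa_*$ is given by a finite-dimensional min-max formula. This bound is optimal in the following sense: below it, the large round CE-spheres around the origin are exactly the leaves of a foliation, while above it they can intersect, even in vacuum. For large $\tr K$, existence itself can fail.

\begin{introcor}[Non-existence -- special case of Theorem~\ref{homogeneous}]\label{nonexistence}
Let $(t,x)$ be isotropic coordinates of the Schwarzschild spacetime of mass $m>0$, and put
\[
 q(\omega)=7\omega_1^3+14\omega_1\omega_2^2+7\omega_2^2\omega_3-15\omega_1-3\omega_3 .
\]
If $|\beta|/m$ is sufficiently large, then no neighborhood of infinity in the slice $\{t=\beta\,q(x/|x|)\}$ is smoothly foliated by CE-spheres, for either sign of the expansion.
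\end{introcor}

This slice has $P=0$, its metric is even and agrees with the Schwarzschild metric up to $O_2(|x|^{-2})$, and $K=O_1(|x|^{-2})$ is odd. We also find data with exactly two CE-foliations, and data which have one whatever the values of $E$ and $P$ (Corollaries~\ref{harmonic} and~\ref{slow}).

Two questions are left open. We do not decide existence in the borderline cases where the zeros of $F$ degenerate or the curve becomes null. We also do not determine the exact size of $\tr K$ at which \emph{every} CE-foliation can disappear. We show that it lies between $\kappa_*\ge\frac17(|E|-|P|)$ and $120(|E|-|P|)$.

\section*{Structure of the paper and main ideas}

Section~\ref{sec:notation} contains the definitions. In Section~\ref{sec:moment}, we show that $F$ is the first moment of the expansion of an almost round sphere, and we reduce the CE-equation to a $C^1$-small perturbation of $F=0$. This Lyapunov-Schmidt reduction replaces the continuity method of \cite{Me,N2} and follows the CMC case \cite{Ye,Hu,BE,EK}. In particular, the term $2E\xi$ is the one computed by Eichmair-Koerber. The other terms come from testing the momentum constraint with a conformal Killing field adapted to the sphere. For centered spheres, a related integration by parts appears in \cite[Sec.~3]{N2}.

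In Section~\ref{sec:structure}, we study arbitrary CE-foliations. We bound the isoperimetric ratio of the leaves by a differential inequality. We then combine the classical use of the normal of a foliation as a calibration with Delgadino-Maggi's form of Alexandrov's theorem \cite{DM} and a blow-up of the Hopf differential. (For curvature estimates for CMC-foliations, see \cite{MPR}.) The existence and uniqueness theorems are in Section~\ref{sec:existence}. Section~\ref{sec:examples} treats large data. As in Cederbaum-Nerz \cite{CN}, our counterexamples are graphs in the Schwarzschild spacetime.

\section{Assumptions and notation}\label{sec:notation}

We use the decay assumptions of \cite{N2}. Throughout, $h=\tr_gK$, $\Pi=hg-K$, and $J=\dv_g\Pi$.

\begin{definition}[Asymptotically flat initial data sets]
Let $\ve\in(0,\frac12]$. A smooth three-dimensional initial data set $(M,g,K)$ is \emph{$C^2_{1/2+\ve}$-asymptotically flat} if a chart $x$ identifies its end with the exterior of a ball in $\R^3$ and
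\begin{align*}
 |g-\delta|+|x||\partial g|+|x|^2|\Ric|+|x||K|+|x|^2|\partial K|&=O(|x|^{-\frac12-\ve}),\\
 |\Scal|+|J|&=O(|x|^{-3-\ve}).
\end{align*}
With $\omega=x/|x|$, its ADM energy and linear momentum are
\[
 E=\lim_{R\to\infty}\frac1{16\pi}\int_{|x|=R}(\partial_jg_{ij}-\partial_ig_{jj})\,\omega^i,\qquad
 P_i=\lim_{R\to\infty}\frac1{8\pi}\int_{|x|=R}\Pi_{ij}\,\omega^j .
\]
\end{definition}

All initial data sets below are of this type. Since only the end matters, we extend $g$ and $K$ smoothly to $\R^3$ and assume $M=\R^3$. Norms, integrals, traces, and divergences are Euclidean unless we refer to $g$. We write $\jx=1+|x|$ and $S_\sigma(z)=\partial B_\sigma(z)$.

Let $\Sigma$ bound a bounded domain $\Omega$. We denote by $\nu$ and $H$ its outer unit normal and mean curvature with respect to $g$, and by $n$, $A$, and $H^e$ its Euclidean outer unit normal, shape operator, and mean curvature. In contrast to \cite{N2}, the sphere $S_\sigma(z)$ has $H^e=+2/\sigma$. The \emph{expansion} of $\Sigma$ is
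\[
 \theta=H+\tr_\Sigma K=H+\Pi(\nu,\nu).
\]
The \emph{pseudo stability operator} $L$ maps a function $u$ to the variation of $\theta$ in the direction $u\nu$. It is elliptic of index zero.

\begin{definition}[CE-foliations]\label{def:foliation}
A \emph{CE-foliation} is a smooth embedding $\Phi:(t_0,\infty)\times\Sp\to M$ such that each leaf $\Sigma_t=\Phi(t,\Sp)$ has constant expansion and $\min_{\Sigma_t}|x|\to\infty$ as $t\to\infty$. We identify two CE-foliations if they have the same leaves outside a compact set. A CE-foliation is \emph{regular} if it can be parametrized by $\sigma=2/\theta$ and there is $c>0$ such that, for large $\sigma$,
\[
 g(\partial_\sigma\Phi,\nu)\ge c,\qquad \|Lu\|_{L^2(\Sigma_\sigma)}\ge c\,\sigma^{-3}\|u\|_{L^2(\Sigma_\sigma)}\quad\text{for all }u\in C^2(\Sigma_\sigma).
\]
A \emph{round sequence} is a sequence of spheres $\Sigma_j$ with constant expansion $2/\sigma_j$, $\sigma_j\to\infty$, such that $\sigma_j^{-1}\Sigma_j$ converges in $C^2$ to a sphere $S_1(\xi)$ with $|\xi|<1$.
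\end{definition}

The set $\Phi((t,\infty)\times\Sp)$ is open, closed, connected, and unbounded in $M\setminus\Sigma_t$. Hence the domains $\Omega_t$ bounded by the leaves increase and exhaust $M$.

We regard $(\sigma,z)$ as a point of Minkowski space, call $V=(V_0,v)\in\R\times\R^3$ \emph{timelike} if $|v|<|V_0|$, and put $\cone_\eta=\{(\sigma,z):|z|\le(1-\eta)\sigma\}$. Let
\begin{align*}
 F_0(\xi)&=2(E+P\cdot\xi)\,\xi+(1-|\xi|^2)P,\\
 \ell(\xi,V)&=2(EV_0+P\cdot v)\,\xi+2(E+P\cdot\xi)\,v+2(V_0-\xi\cdot v)P .
\end{align*}
With $\xi=z/\sigma$ and $k(x)=\sigma^2h(\sigma x)$, the balance field and its derivative are
\begin{align}
 F&=F_0(\xi)+\frac1{2\pi}\int_{|y|<1}k(\xi+y)\,y,\label{F}\\
 \sigma DF(V)+2V_0F&=\ell(\xi,V)-\frac v{2\pi}\int_{|y|<1}k(\xi+y)+\frac1{2\pi}\int_{|y|=1}k(\xi+y)(V_0+v\cdot y)\,y.\label{DF}
\end{align}
The second formula follows by differentiating $\sigma^2F$. We fix
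\[
 \tau=\tfrac{1+\ve}2\in(\tfrac12,\tfrac34],\qquad\text{so that}\qquad 1-2\tau=-\ve .
\]
On each $\cone_\eta$ and for large $\sigma$, we have $\sigma|DF|\le C\sigma^{1-\tau}$. If $h=O(|x|^{-2})$, then $\sigma|DF|\le C$. If $\partial h=O(|x|^{-3})$, then $h=O(|x|^{-2})$ and also $\sigma^2|D^2F|\le C$.

Our assumptions do not bound all second derivatives of $g$. We therefore change the chart.

\begin{lemma}[Harmonic coordinates]\label{chart}
There is a chart $\tilde x$ near infinity with $\partial^j(\tilde x-x)=O(|x|^{1-\tau-j})$ for $j\le2$ in which, dropping the tilde, $\gamma=g-\delta$ and $\Pi$ satisfy
\begin{equation}\label{decay}
 |\gamma|+|x||\partial\gamma|+|x|^{\frac32}[\partial\gamma]_{\frac12}+|x|^2|g^{kl}\partial_k\partial_l\gamma|+|x||\Pi|+|x|^2|\partial\Pi|\le C|x|^{-\tau}.
\end{equation}
Here $[\,\cdot\,]_{1/2}$ is the H\"older seminorm on $B_{|x|/2}(x)$. The balance fields of the two charts differ by $O(\sigma^{-\ve})$ for $|z|\le2\sigma$, and their derivatives differ by $O(\sigma^{-1-\ve})$ on each $\cone_\eta$.
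\end{lemma}

\begin{proof}
We have $g-\delta\in W^{1,12}_{-\tau}$. By \cite[Thm~3.1]{Ba}, there are harmonic coordinates near infinity with $\tilde x-x\in W^{2,12}_{1-\tau}$. In these, $g^{kl}\partial_k\partial_lg_{ij}=-2\Ric_{ij}+O(|\partial g|^2)$. Interior estimates on annuli give scaled bounds for $\gamma$ in $W^{2,6}\subset C^{1,1/2}$. The transformation law of the Christoffel symbols then bounds $\partial^2\tilde x$, and \eqref{decay} follows. The values of $E$ and $P$ do not change \cite{Ba,Ch}. The two coordinate expressions of $h$ differ by $O(\jx^{-1-2\tau})$, so the last claim follows from \eqref{F} and \eqref{DF}.
\end{proof}

All computations on surfaces are done in this chart. By the lemma, the estimates which relate them to $F$ hold for the balance field of either chart.

\section{The first moment of the expansion}\label{sec:moment}

Let $\Sigma=\partial\Omega$ be a closed surface far out in the end. We compare it with $S_\sigma(z)$ by means of
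\[
 y=\frac{x-z}\sigma,\qquad e=n-y,\qquad T=A-\sigma^{-1}\Id=\nabla^\Sigma e .
\]
A \emph{quadratic term} is a finite sum of products $c\,p\,q$, where $p$ is a component of $e$ or $\gamma$, where $q$ is a component of $T$, $\gamma/\sigma$, $\partial\gamma$, or $\Pi$, and where $c$ is a smooth function of $(y,n,\gamma)$ that does not depend on $\Sigma$, $\sigma$, or $z$.

\begin{lemma}[Moment identity]\label{identity}
Let $a\in\R^3$ be a unit vector and $f=a\cdot y$. Then
\begin{equation}\label{moment}
 \int_\Sigma\Big(\theta-\frac2\sigma\Big)f-4\pi\,a\cdot F(\sigma,z)
 =\int_\Sigma Q-\int_{\R^3\setminus\Omega}W_0+\int_\Omega W_1+\frac2\sigma\Big(\int_\Omega fh-\int_{B_\sigma(z)}fh\Big).
\end{equation}
Here $Q$ is a quadratic term, and the functions $W_i(x;\sigma,z)$ do not depend on $\Sigma$. For $|z|\le2\sigma$ they satisfy
\begin{align*}
 |W_0|+\sigma|D_{(\sigma,z)}W_0|&\le C\jx^{-2-2\tau}&&\text{on }\R^3,\\
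 |W_1|+\sigma|D_{(\sigma,z)}W_1|&\le C\sigma^{-1}\jx^{-1-2\tau}&&\text{on }B_{4\sigma}(0).
\end{align*}
\end{lemma}

\begin{proof}
We write $\simeq$ for equality up to a quadratic term or its integral. Put
\[
 N^i=\sqrt{\det g}\;g^{ij}g^{kl}(\partial_kg_{jl}-\partial_jg_{kl}),\qquad Y=fy+\tfrac12(1-|y|^2)\,a .
\]
Then $\partial_iY_j+\partial_jY_i=2f\delta_{ij}/\sigma$. Regarding $n$ as a covector, we have $H=|n|_g^{-1}(g^{ij}-\nu^i\nu^j)(A_{ij}-\Gamma_{ij}^kn_k)$. Taylor expansion in $\gamma$ gives
\[
 \theta\simeq H^e-\tfrac12N\cdot n-\tfrac12\dv_\Sigma(\gamma n)^\top-\tfrac12\langle A,\gamma\rangle+\Pi(n,n).
\]
We multiply by $f=a\cdot n-a\cdot e$ and integrate. Since $\int_\Sigma n=\int_\Sigma H^en=0$,
\[
 \int_\Sigma\Big(H^e-\frac2\sigma\Big)f=-\int_\Sigma(a\cdot e)\tr T\simeq0 .
\]
Integration by parts and $A=\sigma^{-1}\Id+T$ give
\[
 -\int_\Sigma f\big(\dv_\Sigma(\gamma n)^\top+\langle A,\gamma\rangle\big)\simeq\frac1\sigma\int_\Sigma\big(\gamma(n,a)-(a\cdot n)\tr\gamma\big).
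\]
Finally $f\,\Pi(n,n)\simeq\Pi(Y,n)$, because $1-|y|^2=e\cdot(n+y)$. Hence
\[
 \int_\Sigma\Big(\theta-\frac2\sigma\Big)f\simeq\int_\Omega\dv U,\qquad U=-\frac f2N+\frac{\gamma a-(\tr\gamma)\,a}{2\sigma}+\Pi Y,
\]
and we compute
\[
 \dv U=-\frac f2\dv N+Y\cdot\dv\Pi+\frac{a\cdot(\dv\gamma-\nabla\tr\gamma-N)}{2\sigma}+\frac f\sigma\tr\Pi .
\]
Both $\dv N=\sqrt{\det g}\,\Scal+O(|\partial g|^2)$ and $\dv\Pi$ are $O(\jx^{-2-2\tau})$. Their integrals over $\R^3$ are $16\pi E$ and $8\pi P$. At $x=0$ we have $f(0)=-a\cdot\xi$ and $Y(0)=(a\cdot\xi)\xi+\frac12(1-|\xi|^2)a$. Therefore
\[
 W_0=-\tfrac12f(0)\dv N+Y(0)\cdot\dv\Pi\qquad\text{satisfies}\qquad\int_{\R^3}W_0=4\pi\,a\cdot F_0(\xi).
\]
Now \eqref{moment} holds with $W_1=\dv U-W_0-2fh/\sigma$. The bounds follow because $f-f(0)$ and $Y-Y(0)$ are $O(|x|/\sigma)$, also after applying $\sigma D_{(\sigma,z)}$, and because $\dv\gamma-\nabla\tr\gamma-N$ and $\tr\Pi-2h$ are $O(\jx^{-1-2\tau})$.
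\end{proof}

In the next statement, the surface may pass the origin at a distance much smaller than $\sigma$.

\begin{corollary}[Balancing]\label{balancing}
Let $c>0$ and let $\rho$ be large. Assume that $B_\rho(0)\subset\Omega$, that $|\Sigma\cap B_r(0)|\le cr^2$ for all $r$, and that
\begin{equation}\label{round}
 B_{\sigma-c\sigma^{1-\tau}}(z)\subset\Omega\subset B_{\sigma+c\sigma^{1-\tau}}(z),\qquad |e|+|x||T|\le c|x|^{-\tau}\quad\text{on }\Sigma .
\end{equation}
Then $\big|\frac1{4\pi}\int_\Sigma(\theta-\frac2\sigma)\,y-F(\sigma,z)\big|\le C\rho^{-\ve}$, where $C$ depends only on $c$ and the data.
\end{corollary}

\begin{proof}
We have $|Q|\le C|x|^{-1-2\tau}$ and $\rho\le2\sigma$. So the first three terms on the right of \eqref{moment} are $O(\rho^{1-2\tau})$. The integral of $|h|$ over a sphere $S_s(z)$ with $s\le2\sigma$ is $O(\sigma^{1-\tau})$, and the shell in \eqref{round} has width $2c\sigma^{1-\tau}$. So the last term is $O(\sigma^{1-2\tau})$.
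\end{proof}

The \emph{radial graph} of $w:\Sp\to\R$ over $S_\sigma(z)$ is the image of $X(\omega)=z+\sigma(1+w(\omega))\,\omega$.

\begin{proposition}[Reduction to the balance field]\label{reduction}
Let $\eta\in(0,\frac12)$. There are constants $\sigma_0,c,C>0$, a smooth family $\Sigma_{\sigma,z}$ of radial graphs of functions $w=w_{\sigma,z}$ over $S_\sigma(z)$, and a smooth $\R^3$-valued map $\wF$, defined for $(\sigma,z)\in\cone_\eta$ with $\sigma>\sigma_0$, such that the following holds.
\begin{enumerate}
\item[(a)] $\|w\|_{C^2}+\sigma\|D_{(\sigma,z)}w\|_{C^0}\le C\sigma^{-\tau}$.
\item[(b)] $\Sigma_{\sigma,z}$ has constant expansion $2/\sigma$ if and only if $\wF(\sigma,z)=0$.
\item[(c)] $|\wF-F|+\sigma|D\wF-DF|\le C\sigma^{-\ve}$.
\item[(d)] Suppose a sphere with constant expansion $2/\sigma$, $\sigma>\sigma_0$, is the radial graph of $w'$ over $S_\sigma(z')$, where $(\sigma,z')\in\cone_{2\eta}$ and $\|w'\|_{C^2}\le c$. Then it equals $\Sigma_{\sigma,z}$ for a unique $z$. This $z$ depends smoothly on the sphere, and $|z-z'|\le C\sigma\|w'\|_{C^2}$.
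\item[(e)] At a zero of $\wF$, the operator $L$ is invertible if and only if $D_z\wF$ is. In that case
\[
 C^{-1}\|(\sigma D_z\wF)^{-1}\|\le\sigma^{-3}\|L^{-1}\|_{L^2\to L^2}\le C\|(\sigma D_z\wF)^{-1}\|+C\sigma^{-1}.
\]
\end{enumerate}
For large $\sigma$, neither $\Sigma_{\sigma,z}$ nor $\wF$ depends on $\eta$.
\end{proposition}

\begin{proof}
Put $\mathcal N(w)=\sigma\,\theta\circ X-2$ and $L_0=-\Delta_{\Sp}-2$. The expression $\mathcal N(w)$ is affine in $\nabla^2w$, $\sigma\,\partial\gamma\circ X$, and $\sigma\,\Pi\circ X$, with coefficients that are fixed smooth functions of $(\omega,w,\nabla w,\gamma\circ X)$. For Euclidean data, it vanishes at $w=0$ and has linearization $L_0$ there. On a small ball $\|w\|_{C^{2,1/2}}\le c_0$, \eqref{decay} therefore gives
\begin{equation}\label{N0}
 \|\mathcal N(w)-L_0w\|_{C^{0,1/2}}\le C\big(\sigma^{-\tau}+\|w\|_{C^{2,1/2}}^2\big).
\end{equation}
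To differentiate $\mathcal N$, we use
\begin{equation}\label{trace}
 \Big|\int_{\Sp}\psi\,\sigma^2(\partial^2\gamma)\circ X\Big|\le C\sigma^{-\tau}\|\psi\|_{W^{1,1}} .
\end{equation}
To see this, split both derivatives into parts tangential and normal to the graph. A component with a tangential derivative is a derivative of $\partial\gamma\circ X$, and we integrate by parts. The component $n^kn^l\partial_k\partial_l\gamma$ is a combination of those components and of $g^{kl}\partial_k\partial_l\gamma$, with coefficients bounded in $C^1$.

Let a dot denote a variation in which $(\sigma,z)$ has velocity $\sigma V$ and $w$ has velocity $\dot w$. For $1<p<\infty$ we get
\begin{equation}\label{N1}
 \|\dot{\mathcal N}-L_0\dot w\|_{W^{-1,p}}\le C_p\big(\sigma^{-\tau}+\|w\|_{C^2}\big)\|\dot w\|_{W^{1,p}}+C_p\,\sigma^{-\tau}|V| .
\end{equation}
Indeed, the coefficient of $\nabla^2\dot w$ on the left is $O(\sigma^{-\tau}+\|w\|_{C^2})$ in $C^1$. The terms with $\partial^2\gamma$ are estimated by \eqref{trace} and $W^{1,p}\cdot W^{1,p'}\subset W^{1,1}$. All other terms are estimated pointwise by \eqref{decay}.

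\emph{Proof of (a) and (b).} Let $\pr$ be the $L^2$-projection onto the orthogonal complement of the first spherical harmonics. On this complement, $L_0$ is invertible. For small $c_0$ and large $\sigma$, the map $w\mapsto w-L_0^{-1}\pr\mathcal N(w)$ preserves the set $\{w=\pr w,\ \|w\|_{C^{2,1/2}}\le c_0\}$ by \eqref{N0}. By \eqref{N1}, it is a contraction for the $W^{1,2}$-distance, in which this set is complete. So it has a unique fixed point $w$, and $\|w\|_{C^{2,1/2}}\le C\sigma^{-\tau}$. The linearization of $\pr\mathcal N$ on the complement has index zero and is injective by \eqref{N1}. Hence $w$ is smooth in $(\sigma,z)$, and \eqref{N1} gives
\begin{equation}\label{wdot}
 \|\dot w\|_{W^{1,4}}\le C\sigma^{-\tau}|V| .
\end{equation}
This proves (a). We have $\mathcal N(w)=\lambda\cdot\omega$ for some $\lambda\in\R^3$. Define $\wF=\frac1{4\pi}\int_{\Sigma_{\sigma,z}}(\theta-\frac2\sigma)\,y$. Then
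\begin{equation}\label{lambda}
 \theta\circ X=\frac2\sigma+\frac{(G\wF)\cdot\omega}{\sigma^2}\qquad\text{with a matrix }G=3\,\Id+O(\sigma^{-\tau}),
\end{equation}
which proves (b).

\emph{Proof of (c).} Corollary~\ref{balancing} bounds $\wF-F$. For the derivative, we differentiate the right side of \eqref{moment} with $|V|=1$. The first term is a sum of integrals $\sigma\int_{\Sp}c\,p\,(\sigma q)$, where $c$ now includes the area element. Here $cp$ is $O(\sigma^{-\tau})$ in $C^1$, and $\sigma q$ is $O(\sigma^{-\tau})$ in $C^0$. By \eqref{trace} and \eqref{wdot}, the variation of $cp$ is $O(\sigma^{-\tau})$ in $L^2$, and that of $\sigma q$ is $O(\sigma^{-\tau})$ in $W^{-1,2}$. So the first term has variation $O(\sigma^{1-2\tau})$. The same holds for the next two terms, by the bounds on $W_i$ and because the boundary moves with speed $O(\sigma)$. The last term equals
\[
 2\sigma^2\int_{\Sp}\int_1^{1+w}h(z+\sigma s\omega)\,(a\cdot\omega)\,s^3\,ds\,d\omega .
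\]
Its variation is $O(\sigma^{1-2\tau})$ by (a), since $|h|+\sigma|\partial h|\le C\sigma^{-1-\tau}$ on the domain of integration.

\emph{Proof of (d).} For $z$ near $z'$, write the sphere as the radial graph of $w_z$ over $S_\sigma(z)$. The derivative of $z\mapsto\int_{\Sp}w_z\,\omega$ is close to $-\frac{4\pi}{3\sigma}\Id$. So there is a unique nearby $z$ with $w_z=\pr w_z$. It depends smoothly on the sphere and satisfies the stated estimate. Schauder estimates for $\mathcal N(w_z)=0$ give $\|w_z\|_{C^{2,1/2}}\le C(c+\sigma^{-\tau})\le c_0$. Thus $w_z$ is the fixed point found above.

\emph{Proof of (e).} Since $\theta$ is constant, tangential motions do not change it. The normal speed $u_v$ of $s\mapsto\Sigma_{\sigma,z+sv}$ satisfies, by (a) and \eqref{lambda},
\[
 u_v=v\cdot\omega+O(\sigma^{-\tau}|v|),\qquad \sigma^3Lu_v=(G\,\sigma D_z\wF\,v)\cdot\omega .
\]
This gives one implication and the first inequality. Conversely, let $\phi\in L^2(\Sp)$. By \eqref{N1}, there is $u=g(\omega,\nu)\,\dot w$ with $\|u\|_{L^2}\le C\|\phi\|_{L^2}$ such that $\phi-\sigma^2Lu$ is a first spherical harmonic of norm at most $C\|\phi\|_{L^2}$. This remainder equals $\sigma^2Lu_v$ for some $v$ with $|v|\le C\sigma\|(\sigma D_z\wF)^{-1}\|\|\phi\|_{L^2}$. So $L$ is onto, hence invertible, and the second inequality holds.
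\end{proof}

\section{The shape of arbitrary CE-foliations}\label{sec:structure}

\begin{theorem}[CE-foliations are round and balanced]\label{structure}
Let $\{\Sigma_t\}$ be any CE-foliation of a $C^2_{1/2+\ve}$-asymptotically flat initial data set. For large $t$, the expansion of $\Sigma_t$ equals $2/\sigma(t)$ with $\sigma(t)\to+\infty$. There are points $z(t)$ and a constant $c$ such that $\Sigma_t$ satisfies \eqref{round} with $(\sigma,z)=(\sigma(t),z(t))$, and
\[
 F(\sigma(t),z(t))\longrightarrow0\qquad\text{as }t\to\infty .
\]
For each $\eta\in(0,\frac12)$ and all large $t$ with $(\sigma(t),z(t))\in\cone_{2\eta}$, we have $\Sigma_t=\Sigma_{\sigma(t),\tilde z}$ for a zero $(\sigma(t),\tilde z)$ of $\wF$ with $|\tilde z-z(t)|\le C\sigma(t)^{1-\tau}$.
\end{theorem}

As the domains $\Omega_t$ contain the origin and increase, \eqref{round} shows that the curve $(\sigma,z)$ is asymptotically causal. That is, for $s<t$ large,
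\[
 |z(t)|\le\sigma(t)+C\sigma(t)^{1-\tau},\qquad |z(t)-z(s)|\le\sigma(t)-\sigma(s)+C\sigma(t)^{1-\tau}.
\]

We use two known results. Recall that $\Omega$ is a \emph{$\Lambda$-minimizer} of the $g$-perimeter in an open set $U$ if $\Per_g(\Omega;U')\le\Per_g(\Omega';U')+\Lambda|\Omega\triangle\Omega'|$ whenever $\Omega\triangle\Omega'\Subset U'\Subset U$.
\begin{enumerate}
\item[(R1)] Let $g_j\to\delta$ in $C^1_{\rm loc}(U)$, $U\subset\R^3$, and let $\Omega_j$ be $\Lambda$-minimizers of the $g_j$-perimeter in $U$. Then a subsequence converges in $L^1_{\rm loc}$ to a Euclidean $\Lambda$-minimizer. Its boundary in $U$ is a properly embedded $C^{1,\alpha}$-surface for some $\alpha>0$, and $\partial\Omega_j$ converges to it locally in the Hausdorff sense and in $C^{1,\alpha}$ with multiplicity one. See \cite[Ch.~21, 26, 28]{Ma}, and \cite{DS}, \cite[Sec.~2]{DPM} for variable integrands.
\item[(R2)] A set in $\R^3$ with finite volume, finite perimeter, and distributional mean curvature $2$ is a finite union of disjoint open unit balls, up to a null set \cite[Thm~1]{DM}.
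\end{enumerate}
In the rest of this section, $t$ is large and constants do not depend on $t$.

\begin{lemma}[Size of the leaves]\label{size}
The expansion is positive, $\sigma=2/\theta$ tends to infinity, and
\[
 |\Sigma_t\cap B_r(0)|\le Cr^2\quad\text{for all }r,\qquad |\Omega_t|\ge C^{-1}\sigma^3,\qquad \Omega_t\subset B_{C\sigma}(0).
\]
\end{lemma}

\begin{proof}
Let $\rho$ and $R$ be the minimum and maximum of $|x|$ on $\Sigma_t$. Comparison with the coordinate spheres at the points where they are attained gives $1/R\le\theta\le3/\rho$. This proves the first two claims.

Cut off the unit normal field of the foliation inside a fixed leaf. This gives a smooth vector field $\nu$ on $\R^3$ with $|\nu|_g\le1$ and, outside a compact set,
\begin{equation}\label{divnu}
 \dv_g\nu=\theta-\Pi(\nu,\nu).
\end{equation}
Thus $\dv_g\nu\ge-C\jx^{-1-\tau}$. The divergence theorem on $B_r(0)\setminus\Omega_t$ yields $|\Sigma_t\cap B_r(0)|\le Cr^2$.

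Let $\mathcal A(t)$ and $\mathcal V(t)$ be the area of $\Sigma_t$ and the volume of $\Omega_t$ with respect to $g$. Then $\mathcal A\ge C^{-1}\mathcal V^{2/3}$, and
\[
 \int_{\Sigma_t}|x|^{-\tau}\le C\mathcal A^{1-\frac\tau2},\qquad \int_{\Omega_t}\jx^{-\tau}\le C\mathcal V^{1-\frac\tau3},\qquad
 \mathcal M(t):=\int_{\Omega_t}\jx^{-1-\tau}d\mathrm{vol}_g\le C\mathcal V^{\frac{2-\tau}3}.
\]
The field $Z=x^i\partial_i$ has covariant derivative $\Id+O(\jx^{-\tau})$. We insert it into the first variation formula $\int\dv_\Sigma Z=\int H\,g(Z,\nu)$ for $g$, use $H=\theta-\Pi(\nu,\nu)$, and apply the divergence theorem on $\Omega_t$. The result is
\[
 2\mathcal A+O(\mathcal A^{1-\frac\tau2})=\theta\big(3\mathcal V+O(\mathcal V^{1-\frac\tau3})\big),\qquad\text{so}\qquad
 \theta=\frac{2\mathcal A}{3\mathcal V}\big(1+O(\mathcal V^{-\frac\tau3})\big).
\]
The lapse of the foliation is positive, so $\mathcal A'\le\theta\,\mathcal V'+C\mathcal M'$. For $I=\mathcal A\,\mathcal V^{-2/3}$ we obtain
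\[
 I'\le C\,\mathcal V^{-1-\frac\tau3}\mathcal V'\,I+C\,\mathcal V^{-\frac23}\mathcal M' .
\]
Both $\mathcal V^{-1-\tau/3}\mathcal V'$ and $\mathcal V^{-2/3}\mathcal M'$ are integrable up to $t=\infty$, the latter by an integration by parts. By Gronwall's inequality, $I$ is bounded. Hence $\mathcal A$ is comparable to $\sigma^2$ and $\mathcal V$ to $\sigma^3$.

On $\{|x|\ge\sigma\}$ we have $|H|+|\partial g|\le C/\sigma$. By the monotonicity formula, $|\Sigma_t\cap B_\sigma(x_0)|\ge C^{-1}\sigma^2$ for all $x_0\in\Sigma_t$ with $|x_0|\ge2\sigma$. Since $\Sigma_t$ is connected, has area at most $C\sigma^2$, and satisfies $\rho\le\frac32\sigma$, we get $R\le C\sigma$.
\end{proof}

\begin{lemma}[Rescaled leaves]\label{limits}
We have $|A|+|x|^{1/2}[A]_{1/2}\le C/|x|$ on $\Sigma_t$. Let $t_j\to\infty$, $\sigma_j=\sigma(t_j)$, and $x_j\in\Sigma_{t_j}$. Along a subsequence, the following holds in $C^2_{\rm loc}(\R^3\setminus\{0\})$ with multiplicity one.
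\begin{enumerate}
\item[(a)] $\sigma_j^{-1}\Sigma_{t_j}$ converges to a unit sphere.
\item[(b)] $|x_j|^{-1}\Sigma_{t_j}$ converges to a surface whose components are spheres or planes, with the origin removed. They are planes if $|x_j|/\sigma_j\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $|x|\le C\sigma$ on each leaf, \eqref{divnu} now gives $|\dv_g\nu|\le C/\jx$. For every bounded set $\Omega'$ of finite perimeter,
\[
 \Per_g(\Omega_t)=\int_{\Omega_t}\dv_g\nu\;d\mathrm{vol}_g\le\Per_g(\Omega')+C\int_{\Omega_t\triangle\Omega'}|x|^{-1}.
\]
This inequality is scale invariant. So (R1) applies locally in $\R^3\setminus\{0\}$ to $r_j^{-1}\Omega_{t_j}$ whenever $r_j\to\infty$. If $r_j\le C\sigma_j$, then Schauder estimates for the equation $\theta=2/\sigma_j$ give local $C^{2,1/2}$-bounds. This proves the $C^2_{\rm loc}$-convergence and, as $t_j$ and $x_j$ are arbitrary, the estimate for $A$.

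Let $\Omega_\infty$ be the limit of $\sigma_j^{-1}\Omega_{t_j}$. It is bounded and has positive volume and finite perimeter. Away from $0$, its boundary is embedded with mean curvature $2$, and its area in $B_r(0)$ is at most $Cr^2$. Cutting off test vector fields near $0$, we see that its distributional mean curvature is $2$ on all of $\R^3$. By (R2), $\Omega_\infty$ is a finite union of disjoint unit balls. Two of them cannot touch away from $0$, since the boundary is embedded there. If two touched at $0$, the boundaries of the blow-ups $\lambda\Omega_\infty$, $\lambda\to\infty$, would converge to a plane with multiplicity two, contradicting (R1). So the closed balls are disjoint. Every Hausdorff limit of the surfaces $\sigma_j^{-1}\Sigma_{t_j}$ is connected and lies between $\partial\Omega_\infty$ and $\partial\Omega_\infty\cup\{0\}$. Hence there is only one ball, and (a) holds.

By \eqref{decay} and the estimate for $A$, the function $\tr T=H^e-\theta$ satisfies
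\begin{equation}\label{trT}
 |\tr T|+|x|^{\frac12}[\tr T]_{\frac12}\le C|x|^{-1-\tau}.
\end{equation}
With (a) and the area bound, this gives $\int_{\Sigma_t}(\tr T)^2\to0$ and $\int_{\Sigma_t}(H^e)^2\to16\pi$. By the Gauss-Bonnet theorem,
\[
 \int_{\Sigma_t}|T|^2=\frac12\int_{\Sigma_t}(\tr T)^2+\frac12\int_{\Sigma_t}(H^e)^2-8\pi\longrightarrow0 .
\]
This integral is scale invariant. So the limit in (b) is umbilic with principal curvatures $\lim|x_j|/\sigma_j$. As it is closed in $\R^3\setminus\{0\}$, (b) follows.
\end{proof}

\begin{lemma}[Weighted roundness]\label{weighted}
We have $|T|\le C|x|^{-1-\tau}$ on $\Sigma_t$.
\end{lemma}

\begin{proof}
Suppose that $m_j=\max_{\Sigma_{t_j}}|x|^{1+\tau}|T|\to\infty$. Let the maximum be attained at $x_j$, and put $r_j=|x_j|$. On $r_j^{-1}\Sigma_{t_j}$, consider $T_j(x)=m_j^{-1}r_j^{1+\tau}\,T(r_jx)$. Then $|T_j|\le|x|^{-1-\tau}$, with equality at $x_j/r_j$. By \eqref{trT}, $\tr T_j\to0$ in $C^{0,1/2}_{\rm loc}$. Moreover, $T_j=\nabla e_j$, where $e_j$ is a multiple of $n-r_jx/\sigma_j$. The Codazzi equations give $\dv T_j=\nabla\tr T_j$ and
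\[
 \Delta e_j^i=\dv\big((\tr T_j)\nabla x^i\big)+\big(H^e\tr T_j-\langle A,T_j\rangle\big)n^i,
\]
where all quantities refer to the rescaled surface. After subtracting constants, $e_j$ is locally bounded. Schauder estimates for equations in divergence form therefore bound $T_j$ in $C^{0,1/2}_{\rm loc}$.

By Lemma~\ref{limits}(b), we obtain a non-zero limit $T_\infty$ on $S\setminus\{0\}$, where $S$ is a sphere or a plane. It is symmetric, trace-free, and divergence-free. So it is the real part of a holomorphic quadratic differential, and $|T_\infty|\le|x|^{-1-\tau}$. As $\tau<1$, this differential has at most one pole, which is simple. On a sphere it must vanish, since a non-zero quadratic differential has at least four poles counted with multiplicity. On a plane, write it as $\varphi(\zeta)\,d\zeta^2$, with $\zeta$ centered at the point closest to the origin. Then $\zeta\varphi(\zeta)$ is entire and $O(|\zeta|^{-\tau})$, so it vanishes as well. This is a contradiction.
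\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
There is $c_1>0$ such that each $x_0\in\Sigma_t$ with $|x_0|\le c_1\sigma$ can be joined to $\{|x|=2|x_0|\}$ by a curve in $\Sigma_t\cap\{|x|\ge|x_0|/2\}$ of length at most $3|x_0|$. This follows by contradiction from Lemma~\ref{limits}(b), because a plane contains such a curve of length at most $2|x_0|$ along which $|x|$ increases. By Lemma~\ref{limits}(a), any two points of $\Sigma_t\cap\{|x|\ge c_1\sigma\}$ can be joined in $\Sigma_t\cap\{|x|\ge c_1\sigma/2\}$ by a curve of length at most $C\sigma$.

Let $x_1$ be a point of $\Sigma_t$ farthest from the origin, and put $z=x_1-\sigma n(x_1)$. Then $e(x_1)=0$. We integrate $\nabla^\Sigma e=T$ along a dyadic chain of the above curves. By Lemma~\ref{weighted}, this gives $|e|\le C|x|^{-\tau}$. Integrating $|\nabla^\Sigma|y|^2|\le2|e|/\sigma$ along the same chain gives $\big||y|-1\big|\le C\sigma^{-\tau}$. So $\Sigma_t$ lies in the shell of \eqref{round}. The inner ball belongs to $\Omega_t$ because $|\Omega_t|\ge C^{-1}\sigma^3$. Thus \eqref{round} holds, and Corollary~\ref{balancing} gives $|F(\sigma,z)|\le C(\min_{\Sigma_t}|x|)^{-\ve}\to0$.

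If $(\sigma,z)\in\cone_{2\eta}$, then \eqref{round} shows that $\Sigma_t$ is a radial graph over $S_\sigma(z)$ with $C^2$-norm $O(\sigma^{-\tau})$. Now apply Proposition~\ref{reduction}(b) and (d).
\end{proof}

\section{Existence and uniqueness of CE-foliations}\label{sec:existence}

We first state the three main theorems. In each of them, $(M,g,K)$ is a $C^2_{1/2+\ve}$-asymptotically flat initial data set.

\begin{theorem}[Existence of CE-foliations]\label{existence}
Let $\eta>0$, and let $z(\sigma)$ be a continuous curve, defined for large $\sigma$, with $(\sigma,z(\sigma))\in\cone_\eta$ and $F(\sigma,z(\sigma))=0$. Assume that
\begin{equation}\label{nondeg}
 \sigma|DF(V)|\ge\eta|V|\qquad\text{for all non-timelike }V
\end{equation}
holds at all points $(\sigma,z)$ with $|z-z(\sigma)|\le\sigma^{1-\ve/2}$. Then there is a CE-foliation $\{\Sigma_\sigma\}_{\sigma>\sigma_0}$ such that $\Sigma_\sigma$ has expansion $2/\sigma$ and Hausdorff distance $O(\sigma^{1-\ve})$ from $S_\sigma(z(\sigma))$.
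\end{theorem}

\begin{theorem}[Characterization of the regular CE-foliations]\label{characterization}
Assume $\partial h=O(|x|^{-3})$. Then Theorem~\ref{existence} defines a bijection from the set of germs at infinity of $C^1$-curves $z(\sigma)$ with
\begin{equation}\label{curve}
 F(\sigma,z(\sigma))=0,\qquad\limsup_{\sigma\to\infty}|z'(\sigma)|<1,\qquad\limsup_{\sigma\to\infty}\big\|\big(\sigma D_zF(\sigma,z(\sigma))\big)^{-1}\big\|<\infty
\end{equation}
onto the set of regular CE-foliations.
\end{theorem}

For $|P|<|E|$ we define
\begin{equation}\label{kappa}
 \kappa_*(E,P)=\inf_{\xi,V}\ \sup_{a,b}\ \frac{2\pi\,\big(a\cdot F_0(\xi)+b\cdot\ell(\xi,V)\big)}
 {\displaystyle\int_{|y|<1}\frac{|a\cdot y-b\cdot v|}{|\xi+y|^2}+\int_{|y|=1}\frac{|b\cdot y|\,|V_0+v\cdot y|}{|\xi+y|^2}},
\end{equation}
where $|\xi|<1$, $V\ne0$ is non-timelike, and $(a,b)\in(\R^3\times\R^3)\setminus\{0\}$.

\begin{theorem}[The optimal bound on $\tr K$]\label{threshold}
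Let $d=|E|-|P|>0$. Then
\[
 \frac d7\le\kappa_*(E,P)\le\frac{8d}{1+2\log2}.
\]
\begin{enumerate}
\item[(i)] If $\limsup|x|^2|h|<\kappa_*(E,P)$, then there is exactly one CE-foliation. It is regular, and every round sequence eventually consists of its leaves.
\item[(ii)] For each $\kappa>\kappa_*(E,P)$, there is a slice of a Schwarzschild spacetime with energy-momentum $(E,P)$ and $\limsup|x|^2|h|\le\kappa$ that contains round sequences $\Sigma_j$, $\Sigma_j'$ with $\Sigma_j\ne\Sigma_j'$ and $\Sigma_j\cap\Sigma_j'\ne\emptyset$ for all $j$.
\item[(iii)] For each $\kappa>120\,d$, there is a slice of a Schwarzschild spacetime with energy-momentum $(E,P)$ and $\limsup|x|^2|h|\le\kappa$ that has no CE-foliation.
\end{enumerate}
\end{theorem}

Parts (ii) and (iii) are proved in Section~\ref{sec:examples}.

\begin{proof}[Proof of Theorem~\ref{existence}]
By Proposition~\ref{reduction}(c), $\wF$ satisfies \eqref{nondeg} with $\eta/2$ at the same points, if $\sigma$ is large. In particular $\|(D_z\wF)^{-1}\|\le2\sigma/\eta$ there. Also $|\wF(\sigma,z(\sigma))|\le C\sigma^{-\ve}$. Consider
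\begin{equation}\label{ode}
 \zeta'(s)=-\big(D_z\wF(\sigma,\zeta(s))\big)^{-1}\wF(\sigma,z(\sigma)),\qquad\zeta(0)=z(\sigma).
\end{equation}
The solution has speed $O(\sigma^{1-\ve})$, so it exists for $0\le s\le1$. The point $\tilde z(\sigma)=\zeta(1)$ satisfies $\wF(\sigma,\tilde z(\sigma))=0$. It is continuous in $\sigma$, hence smooth by the implicit function theorem. The sphere $\Sigma_\sigma=\Sigma_{\sigma,\tilde z(\sigma)}$ has expansion $2/\sigma$ and the stated position.

The vector $(1,\tilde z')$ lies in the kernel of $D\wF$, so $|\tilde z'|<1$. Applying \eqref{nondeg} for $\wF$ to the null vector $V=(|\tilde z'|,\tilde z')$, we find
\[
 \tfrac\eta2|\tilde z'|\le\sigma\big|D\wF\big(V-(1,\tilde z')\big)\big|\le\sigma|D\wF|\,(1-|\tilde z'|).
\]
Therefore
\begin{equation}\label{margin}
 1-|\tilde z'|\ge\big(1+2\sigma|D\wF|/\eta\big)^{-1}\ge C^{-1}\sigma^{\tau-1}.
\end{equation}
By Proposition~\ref{reduction}(a), the lapse of the family $\Sigma_\sigma$ is
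\begin{equation}\label{lapse}
 1+\tilde z'\cdot\omega+O\big(\sigma^{-\tau}(1+|\tilde z'|)\big).
\end{equation}
Since $\tau>\frac12$, this is positive for large $\sigma$. So the enclosed domains increase strictly, and the family defines a smooth embedding. Finally, $\min_{\Sigma_\sigma}|x|\ge\eta\sigma/2\to\infty$.
\end{proof}

If $h=O(|x|^{-2})$, then $\sigma|D\wF|$ is bounded. In this case the foliation just constructed is regular, by \eqref{margin}, \eqref{lapse}, and Proposition~\ref{reduction}(e).

\begin{proof}[Proof of Theorem~\ref{characterization}]
On each cone we have $\sigma|DF|+\sigma^2|D^2F|\le C$. Together with Proposition~\ref{reduction}(c), this has the following consequence.
\begin{enumerate}
\item[($*$)] If $\sigma$ is large and $F$ or $\wF$ satisfies \eqref{nondeg} at $(\sigma,z_0)\in\cone_\eta$, then both satisfy it with $\eta/2$ on $\{\sigma\}\times B_{c\sigma}(z_0)$, and both are injective there. The constant $c>0$ does not depend on $(\sigma,z_0)$.
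\end{enumerate}
Injectivity holds because the $z$-derivatives stay close to one invertible matrix.

Let $z$ satisfy \eqref{curve}. It eventually lies in a cone $\cone_\eta$. Along it, $DF(V)=D_zF(v-V_0z')$, and $|v-V_0z'|\ge(1-|z'|)|v|$ for non-timelike $V$. So \eqref{nondeg} holds along the curve for some $\eta>0$. By ($*$), Theorem~\ref{existence} applies, and it yields a regular foliation. Two curves which yield the same foliation differ by $O(\sigma^{1-\ve})$, so they coincide by ($*$).

Conversely, let a regular CE-foliation be given. The bound on the lapse implies $\min_{\Sigma_\sigma}|x|\ge c\sigma$. By Theorem~\ref{structure} and Proposition~\ref{reduction}(d), we have $\Sigma_\sigma=\Sigma_{\sigma,\tilde z(\sigma)}$ for a smooth curve $\tilde z$ of zeros of $\wF$ in some cone. From \eqref{lapse} we get $\limsup|\tilde z'|<1$, and Proposition~\ref{reduction}(e) bounds $(\sigma D_z\wF)^{-1}$. As above, $\wF$ satisfies \eqref{nondeg} along $\tilde z$. By ($*$), we can repeat \eqref{ode} and \eqref{margin} with the roles of $F$ and $\wF$ exchanged. This gives a curve $z=\tilde z+O(\sigma^{1-\ve})$ which satisfies \eqref{curve}. By the injectivity of $\wF$ in ($*$), its foliation is the given one.
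\end{proof}

\begin{proof}[Proof of the bounds on $\kappa_*$]
Write $x=\xi+y$. A \emph{critical configuration} consists of $\xi$ and $V$ as in \eqref{kappa} and of bounded functions $\phi$ on $\{|y|<1\}$ and $\psi$ on $\{|y|=1\}$, such that the right sides of \eqref{F} and \eqref{DF} vanish when $k$ is replaced by $\phi/|x|^2$ in the volume integrals and by $\psi/|x|^2$ in the surface integral. Its \emph{size} is $\max(\|\phi\|_\infty,\|\psi\|_\infty)$. For fixed $\xi$ and $V$, these are six linear conditions on $(\phi,\psi)$. By $L^1$-$L^\infty$ duality, the least size of a solution is the supremum in \eqref{kappa}. So $\kappa_*$ is the infimum of the sizes of all critical configurations. Changing the signs of $E,P,\phi,\psi$, we may assume $E>0$.

\emph{Lower bound.} Take a critical configuration of size $\kappa$, and write $\xi=t\hat\xi$ with $t=|\xi|$ and $|\hat\xi|=1$. The divergence theorem and rearrangement give
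\[
 \frac1{2\pi}\int_{|y|=1}\frac{x\cdot y}{|x|^2}=\frac1{2\pi}\int_{|y|<1}\frac1{|x|^2}\le2 .
\]
Hence $|F_0(\xi)|\le2\kappa$. For $\alpha=E+P\cdot\xi$, a direct computation shows
\[
 (1-t)\,\alpha=(1+t)(E+P\cdot\hat\xi)-\hat\xi\cdot F_0(\xi)\ge d-2\kappa .
\]
Put $\bar v=v-V_0\xi$, so that $|V_0|\le|v|\le|\bar v|/(1-t)$. We have $\ell(\xi,V)=2V_0F_0(\xi)+\ell(\xi,(0,\bar v))$ and $\bar v\cdot\ell(\xi,(0,\bar v))=2\alpha|\bar v|^2$. On $\{|y|=1\}$, we have $V_0+v\cdot y=V_0\,x\cdot y+\bar v\cdot y$ and $x\cdot y\ge1-t$. The vanishing of the right side of \eqref{DF} therefore implies
\[
 2\alpha|\bar v|\le4\kappa|V_0|+2\kappa|v|+2\kappa|V_0|+\frac{2\kappa|\bar v|}{1-t}\le\frac{10\,\kappa|\bar v|}{1-t}.
\]
So $d-2\kappa\le5\kappa$, that is, $\kappa\ge d/7$.

\emph{Upper bound.} Rotate so that $P=-|P|e_1$. Slicing by the planes $x_1=s$, we find
\begin{equation}\label{mu}
 \mu:=\frac1{2\pi}\int_{|y|<1}\frac{|y_1|}{|e_1+y|^2}=\frac12\int_0^2|s-1|\log\frac2s\,ds=\frac{1+2\log2}4 .
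\end{equation}
Take $\xi=te_1$, $V=(0,e_1)$, $\phi=-c_t\sgn y_1$, and $\psi$ constant. By axial symmetry, each of the two conditions is a scalar equation. The first determines $c_t$, and $c_t\to2d/\mu$ as $t\uparrow1$. The second determines $\psi$. Its coefficient $\frac1{2\pi}\int_{|y|=1}y_1^2/|x|^2$ tends to infinity while the other terms stay bounded, so $\psi\to0$. Thus $\kappa_*\le2d/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}(i)]
Let $\kappa=\limsup|x|^2|h|<\kappa_*$. For $s\in[0,1]$, let $F^s$ be the balance field formed with $sh$ in place of $h$. We claim that there is $\eta>0$ with the following property: if $\sigma>1/\eta$, $|z|\le(1+\eta)\sigma$, and $|F^s(\sigma,z)|\le\eta$, then $(\sigma,z)\in\cone_{2\eta}$ and $F^s$ satisfies \eqref{nondeg} at $(\sigma,z)$.

Otherwise there are counterexamples $(s_j,\sigma_j,z_j)$ with $\eta_j\to0$. Along a subsequence, $z_j/\sigma_j\to\xi$ with $|\xi|\le1$. The functions $s_j|x|^2h(x)$, with $x=z_j+\sigma_jy$, converge weakly-$*$ on $\{|y|<1\}$ to some $\phi$ with $|\phi|\le\kappa$. Since $|z_j/\sigma_j+y|^{-2}\to|\xi+y|^{-2}$ in $L^1$, the right side of \eqref{F} vanishes for $k=\phi/|\xi+y|^2$. If $|\xi|=1$, then \eqref{mu} gives $2d\le|\xi\cdot F_0(\xi)|\le\mu\kappa$, which contradicts $\kappa<\kappa_*\le2d/\mu$. If $|\xi|<1$, then it is \eqref{nondeg} that fails, for some non-timelike unit vectors $V_j$. We pass to the limit in \eqref{DF} in the same way and obtain a critical configuration of size at most $\kappa$. This proves the claim.

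A zero of $F_0$ in the closed unit ball is a multiple of $P$, because $E+P\cdot\xi\ne0$ there. The equation $2Et+|P|(1+t^2)=0$ has exactly one root in $[-1,1]$. So $F_0$ has exactly one zero in this ball. Fix a large $\sigma$, and consider the homotopies $F^s$ and $F+s(\wF-F)$ on $\{|z|\le(1-\eta)\sigma\}$. By the claim and Proposition~\ref{reduction}(c), all their zeros are interior and non-degenerate. The number of zeros is therefore constant, and both $F(\sigma,\cdot)$ and $\wF(\sigma,\cdot)$ have exactly one.

The zero $z(\sigma)$ of $F$ is continuous in $\sigma$. As $\sigma|DF|\le C$, we have $|F|\le\eta$ for $|z-z(\sigma)|\le\sigma^{1-\ve/2}$. So Theorem~\ref{existence} gives a regular CE-foliation. The late members of a round sequence have the form $\Sigma_{\sigma,z}$ with $\wF(\sigma,z)=0$ by Proposition~\ref{reduction}(d), and $(\sigma,z)\in\cone_\eta$ by the claim. The same holds for the late leaves of any CE-foliation, by Theorem~\ref{structure} and the claim. Since the zero of $\wF(\sigma,\cdot)$ is unique, all these spheres are leaves of the foliation we constructed.
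\end{proof}

We now recover the existence theorem of \cite{N2}.

\begin{corollary}[Small moments of $\tr K$]\label{nerz}
Let $E\ne0$, and let $|\partial h|\le c|x|^{-3}$ near infinity. There is $\eta=\eta(E,c)>0$ such that a regular CE-foliation exists if, for all $i,j$ and all large $R$,
\[
 |P|\le\eta,\qquad\Big|\int_{|x|=R}h\,\omega_i\Big|\le\eta,\qquad\Big|\int_{|x|=R}h\,\omega_i\omega_j\Big|\le\eta .
\]
The condition on $P$ can be replaced by $\big|\int_{|x|=R}\omega_i\tr_\Sigma K\big|\le\eta$.
\end{corollary}

\begin{proof}
At $z=0$, \eqref{F} and \eqref{DF} give $|F|+\sigma|\partial_\sigma F|+|\sigma D_zF-2E\,\Id|\le C\eta$ for large $\sigma$. Moreover, $\sigma^2|D^2F|\le C(E,c)$ on $\cone_{1/2}$. For small $\eta$, the inverse function theorem gives a curve of zeros with $|z|/\sigma+|z'|\le C\eta$, and it satisfies \eqref{curve}. For the last statement, apply the divergence theorem to $\Pi Y$ on $B_R(0)$, as in Lemma~\ref{identity}. This gives $\int_{|x|=R}\omega\tr_\Sigma K=4\pi F(R,0)+o(1)$, while $|F(R,0)-P|\le C\eta$.
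\end{proof}

In its second form, the corollary assumes three of the five integral conditions of \cite[Thm~3.1]{N2}. It needs neither the other two nor the quadratic decay of the trace-free part of $K$.

\section{Large data and counterexamples}\label{sec:examples}

If $h$ has a homogeneous leading term, then the curves of zeros are asymptotically straight lines, and we can count all CE-foliations.

\begin{theorem}[Counting CE-foliations]\label{homogeneous}
Assume $h=k+o(|x|^{-2})$, where $k(x)=\varphi(x/|x|)\,|x|^{-2}$ and $\varphi$ is continuous. Let $F_\infty(\xi)$ be the right side of \eqref{F} for this $k$. Suppose that $F_\infty$ has no zero with $|\xi|=1$ and only non-degenerate zeros with $|\xi|<1$. Then the number of CE-foliations equals the number of these zeros. If $\varphi$ is odd, then for $|\xi|\le1$
\begin{equation}\label{cubic}
 F_\infty=F_0+\nabla\big(\Psi_\varphi-\tfrac16\Delta\Psi_\varphi\big),\qquad
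 \Psi_\varphi(\xi)=\frac1{4\pi}\int_{\Sp}\varphi(\omega)\Big(\tfrac23(\xi\cdot\omega)^3-|\xi|^2\,\xi\cdot\omega\Big)d\omega .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{F} and \eqref{DF}, $F(\sigma,\sigma\xi)\to F_\infty(\xi)$ uniformly for $|\xi|\le2$, and $\sigma DF(V)\to DF_\infty(\xi)(v-V_0\xi)$ locally uniformly for $|\xi|<1$. Near each zero of $F_\infty$, both $F(\sigma,\sigma\,\cdot)$ and $\wF(\sigma,\sigma\,\cdot)$ thus have exactly one zero, and Theorem~\ref{existence} gives a foliation. Different zeros give different foliations. Along any CE-foliation, $z(t)/\sigma(t)$ approaches the finite zero set of $F_\infty$ in the closed unit ball, by Theorem~\ref{structure}. As the leaves vary continuously, it converges to one of these zeros. By the last part of Theorem~\ref{structure}, the foliation is the one belonging to this zero.

We have $F_\infty-F_0=\nabla_\xi\frac1{4\pi}\int k(x)(1-|x-\xi|^2)_+\,dx$. For $|\xi|\le1$ and $s=\xi\cdot\omega$,
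\[
 \int_0^\infty(1-|r\omega-\xi|^2)_+\,dr=\tfrac23(s^2+1-|\xi|^2)^{\frac32}+(1-|\xi|^2)s+\tfrac23s^3 .
\]
The first term on the right is even in $\omega$, and $\Delta_\xi(\frac23s^3-|\xi|^2s)=-6s$. This proves \eqref{cubic}.
\end{proof}

Write $s^3=\frac25P_3(s)+\frac35P_1(s)$ in Legendre polynomials. For $b\in\R^3$ and a harmonic cubic form $\mathcal Y$, the Funk-Hecke formula gives
\begin{equation}\label{FH}
 \Psi_{b\cdot\omega}=-\tfrac15|\xi|^2\,b\cdot\xi,\qquad\Psi_{\mathcal Y}=\tfrac4{105}\mathcal Y .
\end{equation}
We first apply this to the harmonic asymptotics of Corvino-Schoen \cite{CoS}, which Metzger studied in \cite[Sec.~7]{Me}. For these, $\Pi_{ij}=\partial_iZ_j+\partial_jZ_i-(\dv Z)\,\delta_{ij}+o(|x|^{-2})$ with $Z=-2P/|x|$, so $h=-P\cdot x/|x|^3+o(|x|^{-2})$.

\begin{corollary}[Harmonic asymptotics]\label{harmonic}
Let $h=-P\cdot x/|x|^3+o(|x|^{-2})$. There is exactly one CE-foliation if $|P|<\frac{15}{17}|E|$, and there are exactly two if $\frac{15}{17}|E|<|P|<\sqrt{5/6}\,|E|$.
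\end{corollary}

\begin{proof}
By \eqref{cubic} and \eqref{FH}, $F_\infty=2(E+\frac65P\cdot\xi)\,\xi+(\frac23-\frac45|\xi|^2)P$. A zero with $E+\frac65P\cdot\xi=0$ has $|\xi|^2=\frac56$, which forces $|P|\ge\sqrt{5/6}\,|E|$. So, with $P=|P|e_1$, all zeros have the form $te_1$ and are non-degenerate in the directions orthogonal to $e_1$. They solve $\frac85|P|t^2+2Et+\frac23|P|=0$. In the two stated ranges, this equation has one and two roots in $[-1,1]$, respectively. These roots are simple and interior.
\end{proof}

A slowly decaying $\tr K$ can take over the role of the mass.

\begin{corollary}[Slow decay]\label{slow}
If $h=a|x|^{-\beta}+o(|x|^{-\beta})$ with $a\ne0$ and $\frac32<\beta<2$, then a CE-foliation exists, whatever the values of $E$ and $P$.
\end{corollary}

\begin{proof}
Put $F_\beta(\xi)=\frac a{2\pi}\int_{|y|<1}|\xi+y|^{-\beta}y$. By \eqref{F} and \eqref{DF}, $\sigma^{\beta-2}F\to F_\beta(\xi)$ and $\sigma^{\beta-1}DF(V)\to DF_\beta(\xi)(v-V_0\xi)+(2-\beta)V_0F_\beta(\xi)$, locally uniformly for $|\xi|<1$. We have $F_\beta(0)=0$, and $DF_\beta(0)=a(\frac23-\frac2{3-\beta})\Id$ is invertible. So $F$ has a continuous curve of zeros $z(\sigma)=o(\sigma)$ to which Theorem~\ref{existence} applies.
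\end{proof}

We turn to the counterexamples. Given $|P|<|E|$, take the Schwarzschild spacetime of mass $\sgn(E)\sqrt{E^2-|P|^2}$. Choose boosted isotropic coordinates $(t,x)$ such that the data $(g_0,K_0)$ on $\{t=0\}$ have energy-momentum $(E,P)$, and put $h_0=\tr_{g_0}K_0$. We fix the sign of the second fundamental form so that a graph $t=f(x)$ in Minkowski space has $K=\partial^2f$ to first order.

\begin{lemma}[Graphical slices]\label{slices}
Let $\partial^jf=O(|x|^{1/4-j})$ for all $j$. Near infinity, $\{t=f(x)\}$ is a $C^2_{3/4}$-asymptotically flat vacuum initial data set with energy-momentum $(E,P)$ and $h=h_0+\Delta f+O(|x|^{-5/2})$. For every smooth $h_1$ with $\partial^jh_1=O(|x|^{-2-j})$ for all $j$, one can choose $f$ such that $h=h_1+O(|x|^{-5/2})$.
\end{lemma}

\begin{proof}
Near the graph, the spacetime metric differs from the Minkowski metric by $O(|x|^{-1})$, with the corresponding decay of all derivatives. Hence
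\[
 g=g_0+O_2(|x|^{-\frac32}),\qquad K=K_0+\partial^2f+O_1(|x|^{-\frac52}).
\]
The vacuum constraints give $J=0$ and $\Scal=O(|x|^{-7/2})$. The energy is unchanged because of the decay of $g-g_0$. The momentum is unchanged because $(\Delta f)\delta-\partial^2f$ is divergence-free on $\R^3$. For the last claim, take
\[
 f(x)=\frac1{4\pi}\int_{\R^3}\Big(\frac1{|x'|}-\frac1{|x-x'|}\Big)(h_1-h_0)(x')\,dx' .
\]
Then $\Delta f=h_1-h_0$ and $f=O(\log|x|)$, and interior estimates bound the derivatives.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nonexistence}]
Here $E=m$, $P=0$, and $h_0=0$. By Lemma~\ref{slices}, we are in the setting of Theorem~\ref{homogeneous} with $\varphi=\pm\beta\Delta_{\Sp}q$, the sign being that of the expansion. Put
\[
 \Psi=\xi_1^3+\xi_2^2(2\xi_1+\xi_3),\qquad b=(1,0,\tfrac15).
\]
Then $\Delta\Psi=10\,b\cdot\xi$, so $\mathcal Y=\Psi-|\xi|^2\,b\cdot\xi$ is harmonic. On $\Sp$ we have $q=7\mathcal Y-8\,b\cdot\omega$ and $\Delta_{\Sp}q=-84\,\mathcal Y+16\,b\cdot\omega$. By \eqref{FH}, $\Psi_\varphi=\mp\frac{16}5\beta\Psi$. Thus
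\[
 F_\infty(\xi)=2m\,\xi\mp\tfrac{16}5\beta\,\Big(3\xi_1^2+2\xi_2^2-\tfrac53,\ \ 2\xi_2(2\xi_1+\xi_3),\ \ \xi_2^2-\tfrac13\Big).
\]
The vector in parentheses vanishes only if $\xi_1^2=\xi_2^2=\frac13$ and $\xi_3=-2\xi_1$, and then $|\xi|^2=2$. So its length has a positive minimum on the closed unit ball. For large $|\beta|/m$, the field $F_\infty$ has no zero there, and there is no CE-foliation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{threshold}(ii) and (iii)]
Let $k\in C_c^\infty(\R^3\setminus\{0\})$ satisfy $|x|^2|k|\le\kappa$, and let $F^k$ be the balance field formed with $E$, $P$, and $k$. Choose $\lambda_j\to\infty$ with $\lambda_{j+1}/\lambda_j\to\infty$, such that the terms of $h_1=\sum_j\lambda_j^{-2}k(\cdot/\lambda_j)$ have disjoint supports. Lemma~\ref{slices} gives a slice with $\limsup|x|^2|h|\le\kappa$. By \eqref{F} and \eqref{DF},
\begin{equation}\label{scales}
 F(\lambda_j\sigma,\lambda_jz)\longrightarrow F^k(\sigma,z)
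\end{equation}
locally uniformly for $\sigma>0$, and in $C^1_{\rm loc}$ for $|z|<\sigma$. It remains to choose $k$.

(ii) Take a critical configuration $(\xi,V,\phi,\psi)$ of size less than $\kappa$. The values of $F^k$ and $DF^k$ at $(1,\xi)$ are affine functions of the moments
\[
 \int_{|y|<1}k,\qquad\int_{|y|<1}k\,y,\qquad m_1=\int_{|y|=1}k\,y,\qquad m_2=\int_{|y|=1}k\,y\otimes y,
\]
where $k$ is evaluated at $\xi+y$. These are thirteen linearly independent functionals. So the moments of the admissible $k$ form a convex neighborhood of $0$ in $\R^{13}$. By approximation, its closure contains the moments of $(\phi'/|x|^2,\psi'/|x|^2)$ whenever $|\phi'|,|\psi'|\le\kappa$. The moments of our configuration therefore lie in its interior, and we may perturb them freely.

First replace $V$ by a nearby vector with $0<|V_0|<|v|$. Since $v\ne0$, a small change of the symmetric matrix $m_2$ restores $DF^k(V)=0$. Then add a small multiple of $\Id$ to $m_2$ to make $D_zF^k$ invertible. Since $V_0\ne0$, a small change of $m_1$ again restores $DF^k(V)=0$. We obtain $k$ such that the zero set of $F^k$ near $(1,\xi)$ is a spacelike curve along which $D_zF^k$ is invertible.

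Two distinct nearby points of this curve describe spheres of different radii which enclose the origin and intersect transversally. By \eqref{scales} and Proposition~\ref{reduction}(c), both points are limits of zeros of $\wF(\lambda_j\,\cdot,\lambda_j\,\cdot)$. The corresponding CE-spheres form the required round sequences.

(iii) Let $P=|P|e_1$ and $15d<\alpha<\kappa/8$. Put $k=\alpha\chi x_1$, where $\chi$ is a cutoff function with values in $[0,1]$ that equals $1$ on $\{r\le|x|\le2\}$ and is supported in $\{r/2\le|x|\le2+r\}$. For small $r$, we have $|x|^2|k|\le\kappa$. As $r\to0$, $F^k(1,\xi)$ converges to $F_0(\xi)+\frac{2\alpha}{15}e_1$ uniformly for $|\xi|\le1$. A zero of this limit in the closed unit ball would have the form $te_1$, but
\[
 2Et+|P|(1+t^2)+\tfrac{2\alpha}{15}\ge-2d+\tfrac{2\alpha}{15}>0\qquad\text{for }|t|\le1 .
\]
So for small $r$, the field $F^k(1,\cdot)$ has no zero in the closed unit ball. Along a CE-foliation, the continuous function $\sigma(t)$ would take the value $\lambda_j$ for all large $j$. Then Theorem~\ref{structure} would contradict \eqref{scales}.
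\end{proof}

\end{document}
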